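\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D_p}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Weighted bounds for the dual Hardy operator minus identity]{Best weighted bounds for the dual Hardy operator minus identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H^*$ be the dual of the Hardy averaging operator. The best upper and lower bounds for $H^*-\lambda I$ on the cone of nonnegative, nonincreasing functions in $L^p$ are found for every $p>0$ and every real $\lambda$. This gives both best bounds for $H^*-I$ with every admissible power weight. The case $\lambda=1$, $p\ge1$ is a theorem of Ben Said and Sinnamon, whose two constants come from power functions and from characteristic functions. For $p>1$ we determine the values of $\lambda$ for which each of these remains extremal; for the other values new extremal functions appear. The proofs rest on a criterion that decides every $p$-homogeneous integral inequality between $f$ and $H^*f$ on the cone. Sharp bounds with general monotone weights are also obtained.
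\end{abstract}

\maketitle

\section{Introduction}
For a function $f$ on $(0,\infty)$, put
$$
Hf(x)=\frac1x\int_0^xf(t)\,dt\quad\text{and}\quad H^*f(x)=\int_x^\infty f(t)\,\frac{dt}t.
$$
For $0<p<\infty$, let $\D$ be the set of nonnegative, nonincreasing functions $f$ on $(0,\infty)$ with $0<\|f\|_p<\infty$. Ben Said and Sinnamon, settling a conjecture of Ben Said, Boza and Soria, found the exact range of sizes of $H^*f-f$ on this cone.

\begin{theorem}[\cite{ABS,AS}]\label{old}
Let $1\le p<\infty$ and $C_p=\int_0^1|1+\ln x|^p\,dx$. The infimum and the supremum of $\|(H^*-I)f\|_p^p/\|f\|_p^p$ over $\D$ are, respectively, $(p-1)^p$ and $C_p$ if $p\le2$, and $C_p$ and $(p-1)^p$ if $p\ge2$.
\end{theorem}

The value $(p-1)^p$ is approached by truncated powers, and $C_p$ is attained by $\chi_{(0,1)}$. The upper bound has since been carried over to nonincreasing sequences by Ben Said and Gogatishvili \cite{AG}. For related lower bounds on various cones, see \cite{ABS2}.

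More is known about $H-I$. Its norm on $\D$ was found in \cite{Krug,BoSo,Ko}, and for $p\ge2$ the result of \cite{BoSo} allows nonincreasing weights. Strzelecki computed the norm of $I-\lambda H$ on all of $L^p$ for every real $\lambda$ in \cite{St}, and the norm of $H-I$ on nonincreasing functions for every power weight in \cite{St2}. In his argument monotonicity is used only through the pointwise inequality $f\le Hf$. Nothing of the kind is available for $H^*$, since $H^*f/f$ takes every positive value already for $f=\chi_{(0,1)}$. To our knowledge, the corresponding problem for $H^*$ on the cone has remained open. We solve it here, for both bounds and all $p>0$.

For $\lambda\in\mathbb R$, define
$$
m_p(\lambda)=\inf_{f\in\D}\frac{\|(H^*-\lambda I)f\|_p^p}{\|f\|_p^p}\quad\text{and}\quad
M_p(\lambda)=\sup_{f\in\D}\frac{\|(H^*-\lambda I)f\|_p^p}{\|f\|_p^p}.
$$
If $\lambda>0$ and $f(x)=g(x^\lambda)$, then $\lambda(H^*-I)f(x)=((H^*-\lambda I)g)(x^\lambda)$. Hence
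\begin{equation}\label{weighted}
\frac{m_p(\lambda)}{\lambda^p}\int_0^\infty f^px^{\lambda-1}\,dx\le\int_0^\infty|H^*f-f|^px^{\lambda-1}\,dx\le\frac{M_p(\lambda)}{\lambda^p}\int_0^\infty f^px^{\lambda-1}\,dx
\end{equation}
for all nonnegative, nonincreasing $f\in L^p(x^{\lambda-1}dx)$, and both constants are optimal. This covers all power weights, because for $\lambda\le0$ the only such $f$ is zero.

To state the answer, set
\begin{equation}\label{kdef}
C_p(\lambda)=\int_0^\infty|s-\lambda|^pe^{-s}\,ds,\qquad
k_\lambda(r)=\frac rp|r-\lambda|^p+\Big(1-\frac rp\Big)C_p(\lambda-r),\quad r\ge0.
\end{equation}
Thus $C_p(1)=C_p$, $k_\lambda(0)=C_p(\lambda)$ and $k_\lambda(p)=|p-\lambda|^p$. For $0\le a<p<b<\infty$, let
$$
R_\lambda(a,b)=\frac{(b-p)e^b\,k_\lambda(a)+(p-a)e^a\,k_\lambda(b)}{(b-p)e^b+(p-a)e^a}\quad\text{and}\quad R_\lambda(a,\infty)=k_\lambda(a).
$$

\begin{theorem}\label{main}
Let $0<p<\infty$ and $\lambda\in\mathbb R$. Then
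$$
m_p(\lambda)=\inf_{0\le a<p<b\le\infty}R_\lambda(a,b)\quad\text{and}\quad M_p(\lambda)=\sup_{0\le a<p<b\le\infty}R_\lambda(a,b).
$$
Each of these constants either equals $|p-\lambda|^p$ or is attained by one of the functions $f_{a,b}$ defined in \eqref{fab}.
\end{theorem}

For $p=1$ and $p=2$ the two constants are $|p-\lambda|^p$ and $C_p(\lambda)$, in some order, for every $\lambda$. The next theorem shows that this fails for every other $p>1$, and says exactly where.

\begin{theorem}\label{phases}
Let $1<p<\infty$, $p\ne2$, and let $\alpha_p$ be the unique solution in $(-\infty,p)$ of
\begin{equation}\label{alpha}
\int_0^\infty\Big(1+\frac s{p-\alpha_p}\Big)^{p-1}e^{-s}\,ds=p.
\end{equation}
If $1<p<2$, then $m_p(\lambda)=\min_{0\le r\le p}k_\lambda(r)$ for all $\lambda$. There are $\beta_p$ and $\gamma_p$, with $p-1\le\beta_p<p/2<\alpha_p<1$ and $0<\gamma_p<\alpha_p$, such that
\begin{align*}
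m_p(\lambda)&=|p-\lambda|^p\iff\lambda\ge\alpha_p, & m_p(\lambda)&=C_p(\lambda)\iff\lambda\le\gamma_p,\\
M_p(\lambda)&=|p-\lambda|^p\iff\lambda\le\beta_p, & M_p(\lambda)&=C_p(\lambda)\iff\lambda\ge1.
\end{align*}
If $p>2$, then $M_p(\lambda)=\max_{0\le r\le p}k_\lambda(r)$ for all $\lambda$. There are $\beta_p$ and $\gamma_p$, with $1<\alpha_p<p/2<\beta_p\le p-1$ and $\alpha_p<\gamma_p<\infty$, such that
\begin{align*}
M_p(\lambda)&=|p-\lambda|^p\iff\lambda\le\alpha_p, & M_p(\lambda)&=C_p(\lambda)\iff\lambda\ge\gamma_p,\\
m_p(\lambda)&=|p-\lambda|^p\iff\lambda\ge\beta_p, & m_p(\lambda)&=C_p(\lambda)\iff\lambda\le1.
\end{align*}
\end{theorem}

The numbers $\beta_p$ and $\gamma_p$ are not given in closed form; they are determined by the one-variable conditions \eqref{betacond} and \eqref{gammacond}. Theorem \ref{old} is the case $\lambda=1$, which turns out to be an endpoint of the range in which characteristic functions are extremal. As an example of the new behavior, nonnegative, nonincreasing functions satisfy
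\begin{equation}\label{example}
\int_0^\infty|H^*f-f|^3\sqrt x\,dx\le\frac{28}{27}\int_0^\infty f^3\sqrt x\,dx,
\end{equation}
with equality for $f(x)=\min(1,x^{-3/5})$. Here power functions and characteristic functions only give the ratios $1$ and about $0.68$.

Theorem \ref{main} is deduced from Theorem \ref{crit}, which characterizes all $p$-homogeneous integral inequalities between $f$ and $H^*f$ on $\D$. Section 2 also contains two further extensions of Theorem \ref{old}: Corollary \ref{small} gives its form for $0<p<1$, and Theorem \ref{mono} extends the bounds involving $C_p$ to monotone weights. In Section 3 the constants are studied as functions of $\lambda$, and the proof of Theorem \ref{phases} is completed.

Several ingredients come from earlier work. The reduction to step functions and the function $h$ below are from \cite{AS}, and the argument there corresponds to the case $c=0$ of Theorem \ref{crit}. Lemma \ref{one} is equivalent to the convexity statement proved in \cite[Lemma 2.3]{AS}, although our proof is different. Test functions made of two powers, and the convexity argument of Lemma \ref{jensen}, are modeled on \cite{St,St2}. For part of the range in which the constant is $|p-\lambda|^p$, the inequality holds on all of $L^p$ and follows from \cite{Ba,St}. The case $\lambda=0$ consists of Hardy's inequality and its known reverse for monotone functions.

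\begin{remark}
The hypothesis $f\in L^p$ is needed in the lower bounds, including those of Theorem \ref{old}: for $\lambda>0$, the function $x^{-1/\lambda}$ is annihilated by $H^*-\lambda I$. If $f\in\D$, then $H^*f(x)\le\ln2\sum_{j\ge0}f(2^jx)$, so $H^*f\in L^p$ even when $p<1$.
\end{remark}

\section{Main results}
We first describe the extremal family. For $0\le a<p<b\le\infty$, let $\xi=e^{a-b}$ and
\begin{equation}\label{fab}
f_{a,b}(x)=\begin{cases}(x/\xi)^{-1/b},&0<x<\xi,\\ 1,&\xi\le x\le1,\\ x^{-1/a},&x>1.\end{cases}
\end{equation}
The first piece is absent if $b=\infty$, and the last is read as $0$ if $a=0$. Then $f_{a,b}\in\D$ and $f_{0,\infty}=\chi_{(0,1]}$.

Let $\Phi:[0,\infty)^2\to\mathbb R$ be continuous, with $\Phi(tu,tv)=t^p\Phi(u,v)$ for $t\ge0$. Then $|\Phi(u,v)|$ is at most a constant times $u^p+v^p$. Define, for $r\ge0$,
$$
\phi(r)=\Phi(r,1),\qquad h(r)=e^r\int_r^\infty\phi(s)e^{-s}\,ds=\int_0^\infty\phi(r+s)e^{-s}\,ds.
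$$
Since $h'=h-\phi$, we may set
\begin{equation}\label{kgen}
k(r)=h(r)-\frac rph'(r)=\frac rp\phi(r)+\Big(1-\frac rp\Big)h(r).
\end{equation}
This function is continuous and grows at most polynomially. Finally, let
$$
W(r)=\frac{k(r)}{(p-r)e^r}\quad(r\ne p),\qquad W(\infty)=0.
$$

\begin{lemma}\label{test}
If $0\le a<p<b\le\infty$, then
$$
\int_0^\infty\Phi(H^*f_{a,b},f_{a,b})\,dx=pe^a\big(W(a)-W(b)\big).
$$
\end{lemma}
\begin{proof}
Write $f=f_{a,b}$. Direct integration gives $H^*f=af$ on $(1,\infty)$, $H^*f(x)=a-\ln x$ on $(\xi,1)$, and $H^*f=bf$ on $(0,\xi)$. These three intervals contribute
$$
\frac{a\phi(a)}{p-a},\qquad h(a)-\xi h(b),\qquad\text{and}\qquad\xi\,\frac{b\phi(b)}{b-p},
$$
where terms containing $\xi$ are omitted if $b=\infty$. By \eqref{kgen}, their sum is $pk(a)/(p-a)+\xi pk(b)/(b-p)$, as claimed.
\end{proof}

\begin{theorem}\label{crit}
Let $0<p<\infty$, and let $\Phi$ and $k$ be as above. The following are equivalent.
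\begin{enumerate}[label=\upshape(\roman*)]
\item $\int_0^\infty\Phi(H^*f,f)\,dx\ge0$ for every $f\in\D$.
\item The same inequality holds for every $f_{a,b}$, $0\le a<p<b\le\infty$.
\item There is a real number $c$ such that $k(r)\ge c(p-r)e^r$ for all $r\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). If (ii) holds, Lemma \ref{test} gives $W(a)\ge W(b)$ whenever $a<p<b$. Take $c=\inf_{0\le a<p}W(a)$. Then the inequality in (iii) holds for $r\ne p$, and by continuity for $r=p$.

Assume (iii). Letting $r\to\infty$ shows that $c\ge0$. Consider first a step function
\begin{equation}\label{step}
f=\sum_{n=1}^Nv_n\chi_{(x_{n-1},x_n]},\quad 0=x_0<\dots<x_N,\quad v_1>\dots>v_N>v_{N+1}=0.
\end{equation}
For $0<\tau\le v_1$, let $f_\tau=\min(f,\tau)$ and
$$
A(\tau)=\int_0^\infty\Phi(H^*f_\tau,f_\tau)\,dx,\qquad B(\tau)=x_1\tau^p\exp\big(H^*f_\tau(x_1)/\tau\big).
$$
Both functions are continuous. Suppose $v_{n+1}<\tau<v_n$, and put $t=x_n$ and $\rho=H^*f(t)/\tau$. Then $f_\tau=f$ on $(t,\infty)$, while
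\begin{equation}\label{trunc}
f_\tau(x)=\tau\quad\text{and}\quad H^*f_\tau(x)=\tau\big(\rho+\ln(t/x)\big),\qquad0<x\le t.
\end{equation}
Therefore
$$
A(\tau)=t\tau^ph(\rho)+\int_t^\infty\Phi(H^*f,f)\,dx\quad\text{and}\quad B(\tau)=t\tau^pe^\rho.
$$
On this range of $\tau$, the number $t$ is fixed and $d\rho/d\tau=-\rho/\tau$. So
$$
A'(\tau)=pt\tau^{p-1}k(\rho)\ge pct\tau^{p-1}(p-\rho)e^\rho=pcB'(\tau).
$$
For $\tau<v_N$ we have $t=x_N$ and $\rho=0$, so $A$ and $B$ tend to $0$ as $\tau\to0$. Hence $A(v_1)\ge pcB(v_1)\ge0$, which is the inequality in (i).

Every $f\in\D$ is the almost everywhere limit of an increasing sequence of functions $f_j$ of the form \eqref{step}. Then $H^*f_j$ increases to $H^*f$. Since $f$ and $H^*f$ are in $L^p$, dominated convergence gives (i).
\end{proof}

From now on we take $\Phi(u,v)=|u-\lambda v|^p-Kv^p$, with $K\ge0$, and abbreviate $P=|p-\lambda|^p$. The function \eqref{kgen} is then $k_\lambda-K$, so
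\begin{equation}\label{W}
W(r)=\frac{k_\lambda(r)-K}{(p-r)e^r}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{test}, applied to $|u-\lambda v|^p$ and to $v^p$, shows that
\begin{equation}\label{ratio}
\frac{\|(H^*-\lambda I)f_{a,b}\|_p^p}{\|f_{a,b}\|_p^p}=R_\lambda(a,b),\qquad
\sgn\big(R_\lambda(a,b)-K\big)=\sgn\big(W(a)-W(b)\big).
\end{equation}
The two formulas now follow from the equivalence of (i) and (ii) for $\Phi$ and for $-\Phi$.

The number $R_\lambda(a,b)$ is a convex combination of $k_\lambda(a)$ and $k_\lambda(b)$, and $k_\lambda$ grows at most polynomially. It follows that $R_\lambda$ extends continuously to the compact set $[0,p]\times[p,\infty]$, with the value $P$ where $a=p$ or $b=p$. This proves the last assertion.
\end{proof}

The proof also shows that
\begin{equation}\label{trivial}
m_p(\lambda)\le k_\lambda(r)\le M_p(\lambda),\qquad0\le r\le p.
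\end{equation}
In particular, $P$ and $C_p(\lambda)$ both lie in $[m_p(\lambda),M_p(\lambda)]$.

To locate the extrema of $R_\lambda$ we need the derivative of $W$. Let $\psi(z)=|z|^{p-1}\sgn z$ and
\begin{align*}
E(r)&=\psi(r-\lambda)\big((1-\lambda)r+\lambda(p-1)\big)-K(1+r-p),\\
G(r)&=\lambda^2|r-\lambda|^{p-2}-K.
\end{align*}
If $p<2$ and $\lambda>0$, we put $G(\lambda)=+\infty$.

\begin{lemma}\label{calc}
For $r>0$, $r\ne\lambda$ (and $r\ne p$ in \eqref{c1}),
\begin{align}
W'(r)&=(p-r)^{-2}e^{-r}E(r),\label{c1}\\
\big(r^{-p}E(r)\big)'&=(p-1)(p-r)r^{-p-1}G(r),\label{c2}\\
E(r)&=r|r-\lambda|^{p-2}\big((1-\lambda)r+\lambda(p-2)\big)+(1+r-p)G(r).\label{c3}
\end{align}
If $p>1$, then $k_\lambda$ is continuously differentiable and $E$ is continuous on $[0,\infty)$, \eqref{c1} holds for all $r\ne p$, $E(0)=(p-1)(K-|\lambda|^p)$, and $E(p)=P-K$.
\end{lemma}
\begin{proof}
Here $\phi(r)=|r-\lambda|^p-K$. By \eqref{kgen} and $h'=h-\phi$,
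\begin{equation}\label{kprime}
k_\lambda'=\frac rp\phi'+\frac{p-r-1}p(h-\phi)\quad\text{and}\quad k_\lambda-K=\phi+\frac{p-r}p(h-\phi).
\end{equation}
Consequently,
$$
(p-r)^2e^rW'=(p-r)k_\lambda'+(1+r-p)(k_\lambda-K)=\frac{r(p-r)}p\phi'+(1+r-p)\phi=E.
$$
Differentiating the last equality gives
$$
rE'-pE=(p-r)\Big(\frac{r^2}p\phi''-\frac{2(p-1)r}p\phi'+(p-1)\phi\Big)=(p-1)(p-r)G,
$$
because $r^2-2r(r-\lambda)+(r-\lambda)^2=\lambda^2$. This is \eqref{c2}. Formula \eqref{c3} is checked by expanding, and the remaining statements are immediate.
\end{proof}

\begin{lemma}\label{jensen}
Let $p\ne1$, $0\le a<p<b<\infty$ and $\varepsilon\in\{-1,1\}$. If $p<1$, assume also that $\lambda>b$. If $\varepsilon(p-1)G\le0$ on $(a,b)$, then there is a $\theta>0$ such that
$$
\varepsilon\big(R_\lambda(a,b)-K\big)\le\theta\varepsilon(P-K).
$$
\end{lemma}
\begin{proof}
Let $f=f_{a,b}$ and $F=H^*f$. On the interval where $F>0$ we have $(xF^p)'=F^p-pF^{p-1}f$, and $xF^p$ tends to zero at both ends. So the function $y=f/F$ has mean $1/p$ for the probability measure $F^p\,dx/\|F\|_p^p$. Also, $a\le1/y\le b$.

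The function $\Psi(y)=|1-\lambda y|^p-Ky^p$ is continuously differentiable on $(1/b,1/a)$, and $\Psi''(y)=p(p-1)y^{p-2}G(1/y)$ there, with at most one exceptional point. Thus $\varepsilon\Psi$ is concave on that interval. By Jensen's inequality,
$$
\varepsilon\int_0^\infty\big(|F-\lambda f|^p-Kf^p\big)\,dx\le\varepsilon\Psi(1/p)\|F\|_p^p=\varepsilon p^{-p}(P-K)\|F\|_p^p.
$$
Divide by $\|f\|_p^p$ and use \eqref{ratio}.
\end{proof}

The ranges $1<p<2$ and $p>2$ will be treated together. Let $\sigma=\sgn(p-2)$ and
$$
(X,Y)=\begin{cases}(m_p(\lambda),M_p(\lambda)),&1<p<2,\\ (M_p(\lambda),m_p(\lambda)),&p>2.\end{cases}
$$
Thus $\sigma X=\sup\sigma R_\lambda$ and $\sigma Y=\inf\sigma R_\lambda$. In both ranges, the sets of $r>0$ on which $\sigma G\le0$ and on which $\sigma G<0$ are intervals, possibly empty.

\begin{theorem}\label{onepar}
If $p>1$, $p\ne2$ and $\lambda\in\mathbb R$, then $\sigma X=\max_{0\le r\le p}\sigma k_\lambda(r)$.
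\end{theorem}
\begin{proof}
Suppose not, and take $K=X$. By \eqref{trivial}, $\sigma K>\sigma k_\lambda(r)$ for all $r\in[0,p]$. In particular $\sigma(K-P)>0$, and $K=R_\lambda(a,b)$ for some $0\le a<p<b<\infty$. Also $K>0$, since $(H^*-\lambda I)f_{a,b}$ is not identically zero. By \eqref{ratio}, $\sigma W$ attains its maximum over $[0,p)$ at $a$ and its minimum over $(p,\infty)$ at $b$.

Hence $E(b)=0$. If $\sigma G(b)>0$, then by \eqref{c2} the function $\sigma E$ changes sign from positive to negative at $b$, so $b$ is a strict local maximum of $\sigma W$. This is impossible, so $\sigma G(b)\le0$.

If $a>0$, the same reasoning gives $\sigma G(a)\le0$. Then $\sigma G\le0$ on $[a,b]$, and Lemma \ref{jensen} yields $\sigma(R_\lambda(a,b)-K)<0$, a contradiction.

So $a=0$ and $\sigma E(0)\le0$. This means that $\sigma|\lambda|^p\ge\sigma K>\sigma|p-\lambda|^p$, and so $\sigma(\lambda-p/2)>0$. If $p>2$, then $\lambda>p/2>1$ and
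$$
(1-\lambda)b+\lambda(p-2)<(1-\lambda)p+\lambda(p-2)=p-2\lambda<0.
$$
As $G(b)\le0$, formula \eqref{c3} gives $E(b)<0$ when $b\ne\lambda$. When $b=\lambda$ we have $E(b)=-K(1+b-p)<0$. Either way this contradicts $E(b)=0$. If $p<2$, then $\lambda<p/2$, so $b-\lambda>|\lambda|$. Since $|\lambda|^p\le K$ and $K>0$, it follows that $G(b)<0$. This contradicts $\sigma G(b)\le0$.
\end{proof}

For $p>1$, differentiating under the integral sign in \eqref{kgen} gives
\begin{equation}\label{kint}
k_\lambda(r)=\int_0^\infty\psi(s+r-\lambda)(s-\lambda)e^{-s}\,ds.
\end{equation}

\begin{lemma}\label{one}
On $[0,\infty)$, the function $k_1$ is nonincreasing if $1<p\le2$ and nondecreasing if $p\ge2$. If $p>1$ and $p\ne2$, then $\sigma k_1'(p)>0$.
\end{lemma}
\begin{proof}
Let $g(s)=se^{-s}\chi_{(0,\infty)}(s)$, a probability density. Since $(s-1)e^{-s}=-g'(s)$ for $s>0$, an integration by parts in \eqref{kint} gives
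\begin{equation}\label{k1}
k_1(r)=(p-1)\int_0^\infty|s-z|^{p-2}g(s)\,ds,\qquad z=1-r.
\end{equation}
If $z\le1$ and $t>0$, then $g(z+t)\ge g(z-t)$. This is trivial for $t\ge z$, and for $t<z$ it follows from
$$
\frac{z+t}{z-t}\ge\frac{1+t}{1-t}\ge e^{2t}.
$$
So $\int_{z-t}^{z+t}g$ is a nondecreasing function of $z\le1$, for each $t$. In other words, $|s-z|$ increases stochastically, with respect to $g(s)\,ds$, as $r$ increases. The monotonicity of $k_1$ follows from that of $t\mapsto t^{p-2}$. Differentiating \eqref{k1} at $r=p>1$ gives the last statement.
\end{proof}

Theorem \ref{onepar} and Lemma \ref{one} give $X=k_1(p)$ and $Y=k_1(0)$ for $\lambda=1$, which recovers Theorem \ref{old} for $p>1$, $p\neq2$. Below $p=1$ the unweighted constants are different.

\begin{corollary}\label{small}
Let $0<p<1$ and $f\in\D$. Then
$$
\frac{1-p}{p+(1-p)e}\Big(\int_0^1t^pe^t\,dt\Big)\|f\|_p^p\le\|(H^*-I)f\|_p^p\le\Big(\max_{0\le r\le p}k_1(r)\Big)\|f\|_p^p.
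$$
Both constants are optimal, and the first is attained by $\max(1,1/(ex))\chi_{(0,1)}(x)$. The second always exceeds $C_p$. It equals $(1-p)^p$ if and only if
$$
C_p(1-p)\le(1-p)^{p-1}(1-p-p^2),
$$
where the left side is the function in \eqref{kdef} evaluated at $1-p$.
\end{corollary}
\begin{proof}
Take $\lambda=1$. For every $K\ge0$ we have $E<0$ on $(1,\infty)$, so $W$ decreases to $0$ on $[1,\infty)$. The tangent line at $r=p$ to the strictly convex function $(1-p)(1-r)^{p-1}$ is $P(1+r-p)$. Hence
$$
E(r)>(P-K)(1+r-p),\qquad0\le r<1,\ r\ne p.
$$
So, if $K\le P$, then $W$ is strictly increasing on $[0,p)$ and on $(p,1]$.

For $K=P$, the function $W$ is continuous at $p$, with $W(p)=-e^{-p}k_1'(p)$. Thus $W(0)<W(1)$, that is, $R_1(0,1)<P$. Now take $K=R_1(0,1)$. Then $W(a)\ge W(0)=W(1)\ge W(b)$ for all $a<p<b$, so $m_p(1)=R_1(0,1)$. The function $f_{0,1}$ is the one in the statement, and
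$$
\|f_{0,1}\|_p^p=1-\frac1e+\frac1{(1-p)e},\qquad\|(H^*-I)f_{0,1}\|_p^p=\frac1e\int_0^1t^pe^t\,dt.
$$
This proves the lower bound.

Next take $K=\max_{[0,p]}k_1\ge P$. For $0\le u\le1$, H\"older's inequality gives $C_p(u)\le(u-1+2e^{-u})^p\le1$, so $K\le1$ by \eqref{kdef}. Let $a<p<b$. If $b\ge1$, then $W(a)\le0\le W(b)$. If $b<1$, then $G\ge0$ on $(a,b)$ and Lemma \ref{jensen} applies with $\varepsilon=1$. In both cases $R_1(a,b)\le K$. With \eqref{trivial} this gives $M_p(1)=K$.

By \eqref{kprime}, $pk_1'(0)=(1-p)(1-C_p)>0$, so $M_p(1)>k_1(0)=C_p$. Finally, for $K=P$ the function $W$ increases on $[0,p]$. Hence $k_1\le P$ on $[0,p]$ if and only if $k_1'(p)\ge0$. By \eqref{kprime}, this is the stated condition.
\end{proof}

The truncation argument also applies to weights that are not powers.

\begin{theorem}\label{mono}
Let $p>1$ and let $w\ge0$ be a monotone function, not identically zero, with $\int_0^1(1+|\ln x|)^pw(x)\,dx<\infty$. For those $t$ with $\int_0^tw>0$, put
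$$
N(t)=\int_0^t|1+\ln(x/t)|^pw(x)\,dx\Big/\int_0^tw(x)\,dx.
$$
Let $f:(0,\infty)\to[0,\infty)$ be nonincreasing, with $\int_0^\infty f^pw<\infty$. Then
\begin{align*}
\int_0^\infty|H^*f-f|^pw&\le\sup_tN(t)\int_0^\infty f^pw\\
\intertext{if $1<p\le2$ and $w$ is nondecreasing, and}
\int_0^\infty|H^*f-f|^pw&\ge\inf_tN(t)\int_0^\infty f^pw
\end{align*}
if $p\ge2$ and $w$ is nonincreasing. Both constants are optimal.
\end{theorem}
\begin{proof}
The functions $\chi_{(0,t)}$ show optimality. Let $f$ be as in \eqref{step}, define $f_\tau$, $t$ and $\rho$ as in that proof, and let $A(\tau)=\int_0^\infty|H^*f_\tau-f_\tau|^pw$. This is continuous and tends to $0$ with $\tau$. Using \eqref{trunc} and the substitution $x=te^{-s}$, we find
$$
A'(\tau)=p\tau^{p-1}\Big(\int_0^t|1+\ln(x/t)|^pw(x)\,dx+t\int_0^\infty q(s)w(te^{-s})\,ds\Big),
$$
where $q(s)=\big(\psi(s+\rho-1)-\psi(s-1)\big)(s-1)e^{-s}$. We have $q\le0$ on $(0,1)$ and $q\ge0$ on $(1,\infty)$.

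Suppose $1<p\le2$ and $w$ is nondecreasing. Then $q(s)w(te^{-s})\le q(s)w(t/e)$ for all $s$. By \eqref{kint} and Lemma \ref{one},
$$
\int_0^\infty q(s)w(te^{-s})\,ds\le w(t/e)\big(k_1(\rho)-k_1(0)\big)\le0.
$$
Therefore
$$
A'(\tau)\le(\sup N)\,p\tau^{p-1}\int_0^tw=(\sup N)\frac d{d\tau}\int_0^\infty f_\tau^pw,
$$
and integration in $\tau$ proves the first inequality for step functions. If $p\ge2$ and $w$ is nonincreasing, each of these inequalities is reversed, with $\inf N$ in place of $\sup N$.

A general $f$ is an increasing limit of step functions. In the first case, $f$ is $p$-integrable near infinity, so $H^*f$ is finite and Fatou's lemma applies. In the second case, the left side is infinite unless $H^*f\in L^p(w)$, and then dominated convergence applies.
\end{proof}

\section{Behavior of the optimal constants}
We now fix $p\ge1$ and let $\lambda$ vary. Write $C(\lambda)$ for $C_p(\lambda)$. Some elementary facts come first.

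\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item We have $m_1(\lambda)=|1-\lambda|$ and $M_1(\lambda)=C_1(\lambda)$. Indeed, $\int H^*f=\int f$ gives the lower bound, and Minkowski's inequality applied to $f=\int_0^\infty\chi_{\{f>\tau\}}\,d\tau$ gives the upper one. Both are optimal by \eqref{trivial}.

\item The numbers $m_2(\lambda)$ and $M_2(\lambda)$ are the smaller and the larger of $(2-\lambda)^2$ and $C_2(\lambda)$. By \eqref{kint}, $k_\lambda(r)=C_2(\lambda)+(1-\lambda)r$ is affine. So $R_\lambda(a,b)=k_\lambda(\bar r)$, where $\bar r$ is the corresponding weighted mean of $a$ and $b$, and $e^a<e^b$ implies $0\le\bar r\le2$.

\item\label{lip} By the triangle inequality, $m_p^{1/p}$, $M_p^{1/p}$ and $C^{1/p}$ are Lipschitz functions of $\lambda$ with constant $1$. Together with \eqref{trivial}, this shows the following for $\lambda<\lambda'\le p$. If $M_p=P$ at $\lambda'$, then $M_p=P$ at $\lambda$. If $m_p=P$ at $\lambda$, then $m_p=P$ at $\lambda'$.

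\item\label{ends} Let $p>1$. Hardy's inequality $\|H^*f\|_p\le p\|f\|_p$ and \eqref{trivial} give $M_p=P$ for $\lambda\le0$ and $m_p=P$ for $\lambda\ge p$. By Jensen's inequality, $C(\lambda)\ge|\lambda-1|^p$. So $M_p\ge C>P$ for $\lambda\ge p$.

\item\label{dq} Let $p>1$. Then $C$ is continuously differentiable and strictly convex. For $r>0$ and $u=\lambda-r$, formula \eqref{kgen} gives
$$
\frac{k_\lambda(r)-k_\lambda(0)}r=D(\lambda,u):=\frac{C'(u)}p-\frac{C(\lambda)-C(u)}{\lambda-u}.
$$
By convexity, $D(\lambda,u)$ is decreasing in $\lambda>u$, and it is negative whenever $C'(u)\ge0$. It extends continuously to $u=\lambda$, with $D(\lambda,\lambda)=(1/p-1)C'(\lambda)$.
\end{enumerate}

Theorem \ref{phases} is the combination of Theorem \ref{onepar} and the next two propositions. In both, $p>1$ and $p\ne2$.

\begin{proposition}\label{power}
Equation \eqref{alpha} has a unique solution $\alpha_p<p$, and it lies strictly between $1$ and $p/2$. We have $X=P$ if and only if $\sigma(\lambda-\alpha_p)\le0$. There is a number $\beta_p$, with $\sigma p/2<\sigma\beta_p\le\sigma(p-1)$, such that $Y=P$ if and only if $\sigma(\lambda-\beta_p)\ge0$. The last condition is equivalent to
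\begin{equation}\label{betacond}
\sigma\big(k_\lambda(r)-k_\lambda(p)-k_\lambda'(p)(r-p)e^{r-p}\big)\ge0\quad\text{for all }r\ge0.
\end{equation}
\end{proposition}
\begin{proof}
Take $K=P$ throughout. Then $E(p)=0$, and $W$ is continuous at $p$ with $W(p)=-e^{-p}k_\lambda'(p)$.

First let $\lambda=p/2$. Then $\sigma G<0$ on $(0,p)$ and $\sigma G>0$ on $(p,\infty)$. By \eqref{c2}, $\sigma r^{-p}E$ is strictly decreasing on $(0,\infty)$. So $\sigma W$ is strictly increasing on $[0,p]$ and strictly decreasing on $[p,\infty]$. Thus $W(a)-W(b)$ takes both signs, and $m_p<P<M_p$. Also $\sigma W(p)>\sigma W(\infty)=0$, so $\sigma k_{p/2}'(p)<0$. In view of \ref{lip} and \ref{ends}, there are real numbers $\lambda_-<p/2<\lambda_+\le p$ such that
$$
M_p=P\iff\lambda\le\lambda_-,\qquad m_p=P\iff\lambda\ge\lambda_+.
$$

For $\lambda<p$ and $d=p-\lambda$, formula \eqref{kprime} and $h-\phi=h'$ give
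$$
k_\lambda'(p)=d^{p-1}\Big(p-\int_0^\infty(1+s/d)^{p-1}e^{-s}\,ds\Big).
$$
The integral decreases strictly from $\infty$ to $1$ as $d$ runs over $(0,\infty)$. So $\alpha_p$ exists and is unique, and $k_\lambda'(p)$ has the sign of $\alpha_p-\lambda$. Since $\sigma k_1'(p)>0$ by Lemma \ref{one} and $\sigma k'_{p/2}(p)<0$, we get $\sigma<\sigma\alpha_p<\sigma p/2$.

If $\lambda<p$ and $\sigma(\lambda-\alpha_p)>0$, then $\sigma k_\lambda'(p)<0$. So $\sigma k_\lambda(r)>\sigma P$ for $r$ slightly less than $p$, and $X\ne P$. Now let $\lambda=\alpha_p$. Since $\sigma(\lambda-p/2)<0$, both
$$
\sigma G(0)=\sigma(\lambda^p-d^p)\quad\text{and}\quad\sigma G(p)=\sigma d^{p-2}(\lambda^2-d^2)
$$
are negative. Hence $\sigma G<0$ on $[0,p]$. As before, $\sigma W$ is strictly increasing on $[0,p]$, and now $W(p)=0$. Therefore
\begin{equation}\label{strict}
\sigma k_{\alpha_p}(r)<\sigma k_{\alpha_p}(p),\qquad0\le r<p,
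\end{equation}
and $X=P$ by Theorem \ref{onepar}. This shows that $\alpha_p=\lambda_+$ if $p<2$ and $\alpha_p=\lambda_-$ if $p>2$. Let $\beta_p$ be the other of the two numbers $\lambda_\pm$.

By Theorem \ref{crit}, $Y=P$ if and only if $\sigma(k_\lambda(r)-P)\ge c(p-r)e^r$ for some $c$ and all $r\ge0$. Equality holds at $r=p$, which forces $c=-\sigma e^{-p}k_\lambda'(p)$. This gives \eqref{betacond}.

It remains to show that $Y=P$ when $\lambda=p-1$, in which case $P=1$. We use \cite[Theorem 4.1]{Ba}, which states that $\|(H-I)g\|_q\le(q-1)^{-1}\|g\|_q$ for $1<q\le2$ and $g\in L^q$. By duality, $H^*-I$ has norm at most $p-1$ on $L^p$ for $p>2$. Since $(H^*-I)(H-I)=I$, we obtain in both ranges
$$
\sigma\big((p-1)\|(H-I)g\|_p-\|g\|_p\big)\ge0,\qquad g\in L^p.
$$
The map $Uf(x)=x^{-1}f(x^{1-p})$ is a multiple of an isometry of $L^p$, and a change of variable gives $UH^*=(p-1)HU$. Taking $g=Uf$ yields $\sigma(\|(H^*-(p-1)I)f\|_p-\|f\|_p)\ge0$, as required.
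\end{proof}

\begin{proposition}\label{char}
We have $Y=C(\lambda)$ if and only if $\sigma(\lambda-1)\le0$. There is a positive number $\gamma_p$, with $\sigma\gamma_p>\sigma\alpha_p$, such that $X=C(\lambda)$ if and only if $\sigma(\lambda-\gamma_p)\ge0$. The last condition is equivalent to
\begin{equation}\label{gammacond}
\sigma k_\lambda(r)\le\sigma k_\lambda(0)\quad\text{for all }r\in[0,p].
\end{equation}
\end{proposition}
\begin{proof}
Let $L=p$ or $L=\infty$. We first prove two claims, using \ref{dq}.

\emph{Claim 1. If $k_\mu(r)\le k_\mu(0)$ for $0\le r\le L$, the same holds with $\mu$ replaced by any $\lambda>\mu$.} The hypothesis gives $D(\mu,\mu)\le0$, so $C'(\mu)\ge0$. Let $\lambda-L\le u<\lambda$. If $u\ge\mu$, then $C'(u)\ge0$ and $D(\lambda,u)<0$. If $u<\mu$, then $D(\lambda,u)\le D(\mu,u)\le0$.

\emph{Claim 2. If $k_\mu(r)\ge k_\mu(0)$ for $0\le r\le L$, the same holds with $\mu$ replaced by any $\lambda<\mu$.} Let $\lambda-L\le u<\lambda$. If $u\ge\mu-L$, then $D(\lambda,u)\ge D(\mu,u)\ge0$. Otherwise $L=p$, and $\nu=u+p$ lies in $[\lambda,\mu)$. The hypothesis at $r=p$ gives $C(\mu)\le|p-\mu|^p$, so $\mu<p$ by \ref{ends}. By \ref{lip}, $C(\nu)^{1/p}\le C(\mu)^{1/p}+\mu-\nu\le p-\nu$. Hence
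$$
D(\lambda,u)\ge D(\nu,u)=\big((p-\nu)^p-C(\nu)\big)/p\ge0.
$$

Suppose $\sigma(\lambda-1)\le0$. Lemma \ref{one} and the claims, with $\mu=1$ and $L=\infty$, give $\sigma k_\lambda\ge\sigma C(\lambda)$ on $[0,\infty)$. Every $R_\lambda(a,b)$ is a convex combination of values of $k_\lambda$, so $Y=C(\lambda)$. Suppose instead that $\sigma(\lambda-1)>0$. By \eqref{kint}, $k_\lambda(b)/b^{p-1}\to1-\lambda$ as $b\to\infty$. So $\sigma k_\lambda(b)\to-\infty$, and $\sigma R_\lambda(0,b)<\sigma C(\lambda)$ for large finite $b$. Thus $Y\ne C(\lambda)$.

By Theorem \ref{onepar}, $X=C(\lambda)$ is equivalent to \eqref{gammacond}. The set $S$ of $\lambda$ satisfying \eqref{gammacond} is closed, and $\alpha_p\notin S$ by \eqref{strict}.

If $p>2$, then $S$ contains every large $\lambda$, because then $C'\ge0$ on $[\lambda-p,\lambda]$. Claim 1 with $L=p$ shows that $S=[\gamma_p,\infty)$ with $\gamma_p>\alpha_p$.

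If $p<2$, then $D(0,u)>0$ for $-p\le u\le0$. Indeed, $k_0$ is strictly increasing by \eqref{kint}, and $C'(0)<0$. By continuity and compactness, $S$ contains all small positive $\lambda$. Claim 2 with $L=p$ shows that $S=(-\infty,\gamma_p]$ with $0<\gamma_p<\alpha_p$.
\end{proof}

We finish with a case in which the norm is elementary for every $\lambda$.

\begin{proposition}
We have $\alpha_3=(5-\sqrt5)/2$ and
$$
M_3(\lambda)=\begin{cases}(3-\lambda)^3,&\lambda\le\alpha_3,\\[2pt] 3-\lambda+(\lambda-1)^{-1},&\alpha_3\le\lambda\le\gamma_3,\\[2pt] \lambda^3-3\lambda^2+6\lambda-6+12e^{-\lambda},&\lambda\ge\gamma_3,\end{cases}
$$
where $\gamma_3\approx1.72$ is the least point of $[\alpha_3,2]$ at which the last two expressions agree.
\end{proposition}
\begin{proof}
With $d=3-\alpha_3$, equation \eqref{alpha} reads $d^2=d+1$, which gives $\alpha_3$. The last expression in the statement is $C_3(\lambda)$ for $\lambda\ge0$. Let $\alpha_3\le\lambda\le2$. For $z\ge0$ and $0\le u\le\lambda$, formula \eqref{kdef} gives
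\begin{align*}
k_\lambda(\lambda+z)&=(1-\lambda)z^2+(4-2\lambda)z+6-2\lambda,\\
k_\lambda(\lambda-u)&=(\lambda-1)u^2+(4-2\lambda)u+2\lambda-6+4(3-\lambda+u)e^{-u}.
\end{align*}
The first function has its maximum, $3-\lambda+(\lambda-1)^{-1}$, at $z=(2-\lambda)/(\lambda-1)$, and this point lies in $[0,3-\lambda]$. The second has derivative $2\lambda-4\le0$ at $u=0$ and third derivative $4(\lambda-u)e^{-u}\ge0$. Its derivative can therefore change sign only from negative to positive, so its maximum is at $u=0$ or $u=\lambda$. By Theorem \ref{onepar},
$$
M_3(\lambda)=\max\big\{3-\lambda+(\lambda-1)^{-1},\,C_3(\lambda)\big\}.
$$
At $\lambda=2$ the second entry is the larger, so $\gamma_3<2$. Theorem \ref{phases} gives the rest.
\end{proof}

In particular, $M_3(3/2)=7/2$, attained by $f_{5/2,\infty}$. By \eqref{weighted}, this is inequality \eqref{example}.

\end{document}
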